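\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[bbgreekl]{mathbbol}
\DeclareSymbolFontAlphabet{\mathbb}{AMSb}
\DeclareSymbolFontAlphabet{\mathbbl}{bbold}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\prism}{\mathbbl{\Delta}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\T}{\overline{\mathbb{T}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\proet}{\mathrm{pro\acute{e}t}}
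\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\GSpec}{GSpec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Rees}{Rees}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title{Vector bundle analytic $F$-gauges via removable singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$p$-adic Hodge theory, syntomification, Fargues--Fontaine curve, de Rham local systems}
\subjclass[2020]{14F30, 14F40, 14G45}

\begin{document}

\begin{abstract}
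We give a short proof of Hauck's theorem that, for a smooth partially proper rigid space $X$ over $\Q_p$, vector bundles on the rational analytic syntomification $X^\Syn$ are the de Rham vector bundles on the Fargues--Fontaine curve of $X^\diamond$. Near the Hodge--Tate divisor, a vector bundle on the prismatisation is a flat connection with a simple pole. We show that it extends to the Nygaardification exactly when the pole is removable, and that this happens exactly when the bundle is de Rham.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $p$ is a fixed prime and $X$ is a smooth partially proper rigid space over $\Q_p$.

\subsection{Motivation and background}

There are two natural candidates for a category of coefficients in the $p$-adic Hodge theory of $X$. The older one consists of the de Rham local systems of \cite{Sch13} or, if one drops the condition on slopes, of the de Rham vector bundles on the relative Fargues--Fontaine curve $\FF_{X^\diamond}$.

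The newer one is modelled on the stacks of Drinfeld and Bhatt--Lurie \cite{Dri24,Bha22}. Ansch\"utz--Le Bras--Rodr\'iguez Camargo--Scholze \cite{ALBRCS} attach to $X$ its rational analytic prismatisation $X^\prism$. Hauck \cite{Hau26} enlarges it to a Nygaardification $X^\N$ with two embeddings $j_\dR,j_\HT\colon X^\prism\to X^\N$. Identifying their images gives the syntomification $X^\Syn$, whose sheaves are called analytic $F$-gauges. The comparison results of \cite{Hau26} lead up to the theorem that the two candidates agree, and our purpose is to give a direct proof of that theorem.

\subsection{Main result}

\begin{thm}[{\cite[Thm.\ 1.18]{Hau26}}; Theorem \ref{thm:main} below]\label{thm:intro}
There is an equivalence of categories
\[
\Vect(X^\Syn)\cong\Vect^\dR(\FF_{X^\diamond})\;.
\]
Consequently, the category $\Loc^\dR(X_\proet,\Q_p)$ of de Rham local systems embeds fully faithfully into $\Vect(X^\Syn)$.
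\end{thm}

Like \cite[\S9.2]{Hau26}, we import from \cite{ALBRCS} the comparison between $\FF_{X^\diamond}$ and the stack $X^{\Div^1}$, see Theorem \ref{thm:ALBRCS}. That result involves neither $X^\N$ nor the de Rham condition. From \cite{Hau26} we take only definitions. The proof has three steps.

\begin{enumerate}[label=(\arabic*)]
\item In a chart around the Hodge--Tate divisor $\{\xi=0\}$, a vector bundle on $X^\prism$ is a module $E$ with a flat connection having a simple pole. A vector bundle on $X^\N$ is a graded module over the Rees algebra $\{ut=\xi\}$ with a flat $t$-connection. Such a module is always of the form
\[
\textstyle\bigoplus_k\,(E_0\cap\xi^{-k}E)\,t^k\;,
\]
where $E_0\subseteq E[1/\xi]$ is a lattice on which the connection has no pole. There is at most one such lattice. Hence $j_\HT^*$ is fully faithful, and its image consists of the connections whose pole is removable.
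\item The pole is removable if and only if the bundle is de Rham. The lattice $E_0$ corresponds to $(W\otimes\cO\B_\dR^+)^{\nabla=0}$, and the position of $E$ relative to $E_0$ is the Hodge filtration on the flat bundle $W$.
\item Since $j_\HT^*$ is fully faithful, the relation $j_\HT^*\cF\cong j_\dR^*\cF$ is a recursion in the radius. It recovers an $F$-gauge $\cF$ from its restriction to small radii, which is a vector bundle on $X^{\Div^1}$.
\end{enumerate}

\subsection{Relation to earlier work}

The only earlier proof of Theorem \ref{thm:intro} that we know of is the one in \cite{Hau26}. It first writes $\Perf(X^\Syn)$ as a fibre product. This uses a spreading out theorem together with the construction of truncated hypercovers (\S\S2.3, 4.5 of that paper), \'etale localisation for $X^\N$ (\S4.4), presentations by pushouts of locally analytic groups (\S5), and a cutting and regluing of $X^\Syn$ (\S\S8.1, 9.1). The de Rham condition is then reached through a global comparison with Scholze's functor (\S7.1), a convergence estimate for the inverse of the Sen operator, and a cohomology computation by geometric Sen theory (\S9.2).

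None of these steps is needed here. Averaging over a torus (Lemma \ref{lem:rees}) replaces spreading out. The regluing becomes the recursion in (3). No estimate for the Sen operator occurs, because we remove the pole on $\FF_{X^\diamond}$ before we apply Theorem \ref{thm:ALBRCS}. The longer route of \cite{Hau26} also yields results on perfect complexes and duality, which we do not reprove.

Several of our ingredients are adapted from other settings. Reading the de Rham condition as the removability of a singularity is due to Fontaine \cite{Fon04} and Berger \cite{Ber02}, and our $E_0$ is Berger's $\mathbf N_\dR$. For versions on the Fargues--Fontaine curve and in families see \cite{Por22,Ked22,DMY26,Du26}, and for the link with de Rham stacks see the sketch in \cite[Rem.\ 7.5.7]{dRFF}. The eigenspace argument of Lemma \ref{lem:graded} is a differential form of \cite[Prop.\ 10.4.3]{FF18}; a related splitting appears in \cite[\S7.1]{Hau26}. Recovering a vector bundle $F$-gauge from two lattices is familiar for formal schemes, see \cite[Prop.\ 2.52, Cor.\ 2.53]{GL23}. Our chart rings are a local form of imperfect period rings, compare \cite{DMY26} and \cite[\S1.2]{ALBRCS}.

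\subsection{Organisation of the paper}

Definitions and imported results are collected in \S\ref{sect:prelim}. Step (1) occupies \S\ref{sect:rees}, which contains the algebra, and \S\ref{sect:nyg}, which contains the geometry. Steps (2) and (3) are carried out in \S\ref{sect:dr} and \S\ref{sect:syn}.

\subsection*{Notations and conventions}

We work with the separable qfd Gelfand rings and stacks of \cite{dRFF}. We write $\ol A=A/\Nil^\dagger(A)$, and $A/f$ denotes the derived quotient. The ring $A\langle x\rangle_{\leq1}$ consists of the overconvergent functions on the closed unit disk, $\T=\GSpec\Q_p\langle s^{\pm1}\rangle_{\leq 1}$ is the overconvergent unit torus, and $\mathbb G_a^\dagger(A)=\Nil^\dagger(A)$. A normed line bundle is a $\T$-torsor. On a quotient by $\T$, the sections of $\cO\langle k\rangle$ are the functions of weight $k$.

\section{Preliminaries on the analytic syntomification}\label{sect:prelim}

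Nothing in this section is new.

\subsection{Gelfand stacks}

We use the following foundational facts from \cite[\S\S3--5]{dRFF}.

\begin{enumerate}[label=(G\arabic*)]
\item The totally disconnected rings $A$ with $\ol A$ perfectoid form a basis of the topology. We call them \emph{test rings}, and we describe stacks by their points on test rings.
\item $\Vect(\GSpec A)$ is the category of finite projective modules over the underlying animated ring of $A$, and $\Vect(-)$ takes colimits of stacks to limits. Elements of $A$ with no common zero on the Berkovich spectrum generate the unit ideal. So surjectivity of maps of vector bundles and Tor-amplitude of perfect complexes can be tested at Berkovich points.
\item The de Rham stack of an arc-stack $S$ is given on test rings by $S^\dR(A)=S(\ol A)$, and $(-)^\dR$ commutes with limits and colimits. Call $U\to U'$ \emph{$\dagger$-formally \'etale} if $U=U^\dR\times_{U'^\dR}U'$. Finite \'etale maps and overconvergent rational localisations have this property, which is stable under composition, base change and limits.
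\end{enumerate}

\subsection{The prismatisation}

We follow \cite[\S\S1.1--1.2]{ALBRCS}. For a perfectoid space $S$ over $\Q_p$, let $Y_S$ be the curve with $\FF_S=Y_S/\varphi^\Z$, and let $\iota\colon S\to Y_S$ be its distinguished divisor. For a test ring $A$, the space $Y_A$ is obtained from $Y_{\ol A}$ by gluing in a copy of $\GSpec A$ along $\varphi^k\iota\colon\GSpec\ol A\to Y_{\ol A}$ for every $k\geq0$. A point of $X^\prism(A)$ is a Cartier divisor $D\subseteq Y_A$ of degree $1$ with a map $D\to X$. Pulling back $D$ defines $\varphi\colon X^\prism\to X^\prism$.

The diamond of $X^\prism$ is $Y_X^\diamond=X^\diamond\times_{\Spd\mathbb F_p}\Spd\Q_p$, on which $\varphi$ is invertible. There is a radius map $\kappa\colon X^\prism\to(0,\infty)$ with $\kappa\varphi=p\kappa$, and $X^\prism_I$ denotes the preimage of an interval $I$. We have:

\begin{enumerate}[label=(P\arabic*)]
\item The map $X^\prism\to(X^\prism)^\dR$ is an isomorphism over $(1,\infty)$.
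\item The stack $X^{\Div^1}$ is the coequaliser of the inclusion and $\varphi\colon X^\prism_{(0,1)}\rightrightarrows X^\prism_{(0,p)}$.
\item Restricting $D\to X$ along $\iota\colon\GSpec A\to Y_A$ gives a divisor $\mu\colon\cI\to A$ and a map $\GSpec A/\mu\to X$. For perfectoid $S\to X$ there is a natural map $Y_S\to X^\prism$, which is the tautological one on diamonds. Along it, $\mu$ pulls back to $S\subseteq Y_S$ with its given map to $X$.
\end{enumerate}

The divisor $X^\HT=\{\mu=0\}$ is also a Cartier divisor on $X^{\Div^1}$, whose ideal we again denote by $\cI$. The maps in (P3) induce $\alpha\colon\FF_{X^\diamond}\to X^{\Div^1}$.

\begin{thm}[{\cite[Thm.\ 1.15]{ALBRCS}}]\label{thm:ALBRCS}
For every smooth partially proper rigid space $X$ over $\Q_p$, the functor $\alpha^*\colon\Perf(X^{\Div^1})\to\Perf(\FF_{X^\diamond})$ is an equivalence.
\end{thm}

Since $\alpha$ is an isomorphism on diamonds, (G2) shows that $\alpha^*$ restricts to an equivalence on vector bundles.

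\subsection{The Nygaardification and the syntomification}

We spell out the definitions of \cite[\S4]{Hau26}. Restricting $D$ along $\varphi^{-1}\iota\colon\GSpec\ol A\to Y_A$ gives a divisor $\wt\mu\colon J\to\ol A$. The line bundles $\cI$ and $J$ are normed by giving norm $1$ to the distinguished generators $[b]+p\cdot(\text{unit})\in W(\ol A^{\flat\circ})$ of the ideal of $D$ in $Y_{\ol A}$.

\begin{defi}\label{defi:nyg}
A point of $X^\N(A)$ consists of
\begin{enumerate}[label=(\roman*)]
\item a point $(D\to X)$ of $X^\prism(A)$,
\item a normed line bundle $L$ on $A$ and maps $t\colon L\to A$ and $u\colon J\to L\otimes_A\ol A$ of norm at most $1$ with $tu=\wt\mu$,
\item an extension of $\GSpec\ol A/t\to\GSpec\ol A/\wt\mu\to D\to X$ to $\GSpec A/t$.
\end{enumerate}
The map $\pi\colon X^\N\to X^\prism$ remembers (i), and we put $X^\N_I=\pi^{-1}(X^\prism_I)$.
\end{defi}

Over $\{|t|=1\}$ the map $\pi$ is an isomorphism, with inverse $j_\dR$. The map $j_\HT$ sends $(D\to X)$ to $\varphi(D\to X)$ equipped with $t=\mu$, $u=\mathrm{id}$ and the map in (P3). It is an isomorphism onto $\{|u|=1\}$. Indeed, $\varphi$ and $\iota$ exhibit $Y_A$ as the gluing of $Y_A$ and $\GSpec A$ along $\GSpec\ol A$, so by Milnor patching $(D\to X)$ amounts to its two pullbacks and their identification over $\ol A$. Note that $\pi j_\HT=\varphi$. The stack $X^\Syn$ is the coequaliser of $j_\dR$ and $j_\HT$.

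\subsection{De Rham bundles}

By descent \cite[Prop.\ 19.5.3]{SW20}, a vector bundle on $\FF_{X^\diamond}$ is a compatible family of vector bundles on the curves $\FF_S$, for $S\in X_\proet$ affinoid perfectoid. Completing along $S\subseteq\FF_S$ gives a $\B_\dR^+$-local system $\M$ on $X_\proet$. The bundle is \emph{de Rham} if
\[
\M\cong\Fil^0(W\otimes\cO\B_\dR)^{\nabla=0}
\]
for a flat vector bundle $W$ on $X$ with a Griffiths transversal filtration by subbundles. The right-hand side is a fully faithful functor of $(W,\nabla,\Fil^\bullet)$ by \cite[Thm.\ 7.6]{Sch13}, so this condition is local on $X$.

\section{Rees modules and connections with a simple pole}\label{sect:rees}

Two algebraic statements lie behind our description of $\Vect(X^\N)$. The first turns equivariant vector bundles into graded modules. The second describes graded modules with a connection in terms of lattices.

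\subsection{Analytic Rees stacks}

For a Gelfand ring $A$ and $f\in A$ of norm at most $1$, put
\[
\wt A=A\langle t,u\rangle_{\leq1}/(ut-f)\;,\qquad\Rees(A,f)=\GSpec\wt A\,/\,\T\;,
\]
where $t$ has weight $1$ and $u$ has weight $-1$.

\begin{lem}\label{lem:rees}
Base change is an equivalence from finite projective graded modules over $A[t,u]/(ut-f)$ to $\Vect(\Rees(A,f))$. Its inverse takes the direct sum of the weight spaces.
\end{lem}

\begin{proof}
Let $\cF$ be a vector bundle with underlying $\wt A$-module $F$. Then $F=R\Gamma(\cF\otimes\cO(\T))$, and every character is an equivariant direct summand of the regular representation $\cO(\T)$. Hence the weight space $F_k=R\Gamma(\cF\langle k\rangle)$ is a direct summand of $F$. The projection $e\mapsto e_k$ extracts the coefficient of $s^k$ from the coaction. We draw three consequences.

First, the weight spaces of $\wt A$ are those of $A[t,u]/(ut-f)$. By base change it suffices to see this for $A=\Q_p\langle f\rangle_{\leq1}$, where $\wt A=\Q_p\langle t,u\rangle_{\leq1}$ and it is clear on power series. Thus our functor is fully faithful.

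Second, $R\Gamma(\cF)$ is connective. So $H^1$ of every vector bundle vanishes, and every surjection of vector bundles splits.

Third, at a Berkovich point of $\wt A$ the coaction on $e\in F$ is a convergent Laurent series $\sum_k e_ks^k$ with value $e$ at $s=1$. So the weight vectors span every fibre of $F$. By compactness and (G2), finitely many of them generate $F$. Therefore $\cF$ is a quotient, and hence a summand, of a finite sum of line bundles $\cO\langle k\rangle$.
\end{proof}

\subsection{Removable poles}\label{subsect:poles}

Let $B$ be a $\Q$-algebra with a nonzerodivisor $\xi$ and commuting derivations $\partial_0,\dots,\partial_n$ such that $\partial_0\xi=1$ and $\partial_i\xi=0$ for $i\geq1$. The graded ring
\[
\mathcal R=B[t,u]/(ut-\xi)\subseteq B[t^{\pm1}]
\]
is stable under the derivations $t\partial_i$.

\begin{defi}
A \emph{$\xi$-connection} is a finite projective $B$-module $E$ with commuting operators $\nabla_0,\dots,\nabla_n$ on $E[1/\xi]$ which satisfy the Leibniz rule for the $\partial_i$ and for which $\xi\nabla_i(E)\subseteq E$. It is \emph{holomorphic} if $\nabla_i(E)\subseteq E$ for all $i$. Its pole is \emph{removable} if there is a horizontal isomorphism $E[1/\xi]\cong E_0[1/\xi]$ with $E_0$ holomorphic.

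A \emph{$t$-connection} is a finite projective graded $\mathcal R$-module $M$ with commuting operators $D_0,\dots,D_n$ of degree $1$ which satisfy the Leibniz rule for the $t\partial_i$.
\end{defi}

Given a $t$-connection $M$, put $\nabla_i=t^{-1}D_i$. Then $M[1/u]_0$ is a $\xi$-connection, because $\xi\nabla_i=uD_i$, and $M[1/t]_0$ is a holomorphic one.

\begin{prop}\label{prop:algebra}
The functor $M\mapsto M[1/u]_0$ is an equivalence from $t$-connections to $\xi$-connections with removable pole.
\end{prop}

For essential surjectivity we need to know the relative position of $E$ and $E_0$. Put $C=B/\xi$ and let hats denote $\xi$-adic completions. By the formal Cauchy theorem, $\ker(\partial_0|\wh B)$ maps isomorphically to $C$, and for holomorphic $E_0$ the module $\ker(\nabla_0|\wh E_0)$ maps isomorphically to $W=E_0/\xi$. In this way we identify $\wh B=C[\![\xi]\!]$ and $\wh E_0=W[\![\xi]\!]$. The operators $\nabla_1,\dots,\nabla_n$ preserve $W\subseteq\wh E_0$.

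\begin{lem}\label{lem:graded}
Let $E$ and $E_0$ be $\xi$-connections with $E[1/\xi]=E_0[1/\xi]$ and $E_0$ holomorphic. Then $W$ has a finite decreasing filtration by direct summands such that $\nabla_i\Fil^kW\subseteq\Fil^{k-1}W$ for $i\geq1$ and
\[
\wh E=\sum_k\xi^{-k}\Fil^kW\otimes_CC[\![\xi]\!]\;.
\]
\end{lem}

\begin{proof}
Choose $m$ with $\xi^mE_0\subseteq E\subseteq\xi^{-m}E_0$. The operator $\xi\nabla_0$ preserves $\wh E$ and acts on $\xi^kW$ by $k$. Decomposing $\wh E/\xi^m\wh E_0$ into eigenspaces gives $\wh E=\prod_k\xi^{-k}\Fil^kW$ for certain $C$-submodules $\Fil^kW$. They decrease because $\xi\wh E\subseteq\wh E$, and they are transversal because $\xi\nabla_i\wh E\subseteq\wh E$. The filtration splits because $\bigoplus_k\gr^kW\cong E/\xi E$ is projective over $C$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
Let $M$ be a $t$-connection, and put $E=M[1/u]_0$ and $E_0=M[1/t]_0$. These modules agree after inverting $\xi$, so the pole of $E$ is removable. We have $\mathcal R=\mathcal R[1/t]\cap\mathcal R[1/u]$, and the same then holds for the projective module $M$. In other words,
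\begin{equation}\label{eq:saturated}
M=\bigoplus_k\,(E_0\cap\xi^{-k}E)\,t^k\;.
\end{equation}
Full faithfulness therefore amounts to the claim that a horizontal map $E_0[1/\xi]\to E'_0[1/\xi]$ between holomorphic connections takes $E_0$ into $E_0'$. Write the map as $\xi^{-k}g$ with $g\colon E_0\to E_0'$. Then $kg=\xi\nabla_0g$. If $k>0$, it follows that $g$ is divisible by $\xi$, so we can lower $k$ until it is $0$.

Conversely, given $E$ and $E_0$, define $M$ by \eqref{eq:saturated}. It is stable under the $t\nabla_i$ and has $M[1/u]_0=E$. It remains to see that $M$ is finite projective, which is Zariski local on $\Spec B$ and clear where $\xi$ is invertible. Near a point of $\{\xi=0\}$, choose a basis $(w_j)$ of $W$ adapted to the filtration of Lemma \ref{lem:graded}, with $w_j$ in degree $a_j$. Approximate $w_j\in\wh E_0$ by $e_j\in E_0$ to high $\xi$-adic order. Then $\xi^{-a_j}e_j\in E$, and the families $(e_j)$ and $(\xi^{-a_j}e_j)$ reduce to bases of $E_0/\xi$ and $E/\xi$. After shrinking, they are bases of $E_0$ and $E$. Then $M$ is free over $\mathcal R$ on the elements $t^{-a_j}e_j$.
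\end{proof}

\section{Vector bundles on the Nygaardification}\label{sect:nyg}

For a Gelfand stack $T$ over $X^\prism$, let $N_T$ be its preimage under $\pi$, and let $P_T=\{|u|=1\}\subseteq N_T$. Via $j_\HT$, the latter is the preimage of $T$ under $\varphi$. In this section we determine the restriction functor
\[
h_T\colon\Vect(N_T)\to\Vect(P_T)\;,
\]
first away from $\{\wt\mu=0\}$ and then in charts around it.

\subsection{Away from the divisor}

\begin{lem}\label{lem:away}
If $\wt\mu$ is invertible on $T$, then $\pi^*\colon\Vect(T)\to\Vect(N_T)$ and $h_T$ are equivalences.
\end{lem}

\begin{proof}
By descent we may assume that $T=\GSpec A$ for a test ring $A$ and that the normed line bundle $J$ is trivial. Lift $\wt\mu$ to a unit $f\in A$. In Definition \ref{defi:nyg} the map $t$ is now invertible, so $u$ is determined by $t$ and (iii) is empty. Hence $N_T=\{|f|\leq|t|\leq1\}/\T=\Rees(A,f)$. Graded $A[t^{\pm1}]$-modules are the same as $A$-modules, so $\pi^*$ is an equivalence by Lemma \ref{lem:rees}. So is $h_T$, because $\{|u|=1\}$ is a section of $\pi$.
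\end{proof}

\subsection{Charts}

Put $\delta=|p|^2$ and $H=\{|\wt\mu|\leq\delta\}\subseteq X^\prism$, so that $P_H=\{|\mu|\leq\delta\}$. For a generator $[b]+p\cdot(\text{unit})$, the inequality $|\mu|<|p|$ forces $|b^\sharp|=|p|$. Thus $P_H$ lies over $\kappa=1$ and $H$ lies over $\kappa=p$. By (P1), Frobenius identifies $H$ with the de Rham stack of $\{|\mu|\leq\delta\}\subseteq Y_X^\diamond$. For $S\to X$ we write $Y_{S,\delta}$ for the preimage of this locus in $Y_S$, and we put $H_S=(Y_{S,\delta}^\diamond)^\dR$.

Call an overconvergent affinoid domain $Z=\GSpec R\subseteq X$ \emph{toric} if it comes with a map $(x_1,\dots,x_n)\colon Z\to\T^n$ which is a composite of rational localisations and finite \'etale maps. Every Berkovich point of $X$ has a basis of toric neighbourhoods. Let
\[
R_\infty=R\otimes_{\Q_p[x_1,\dots,x_n]}\Q_p(\zeta_{p^\infty})[x_1^{1/p^\infty},\dots,x_n^{1/p^\infty}]\;.
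\]
Its uniform completion defines an affinoid perfectoid space $Z_\infty$, which is a pro\'etale torsor over $Z^\diamond$ under $\Gamma=\Z_p^n\rtimes\Z_p^\times$. The divisor $Z_\infty\subseteq Y_{Z_\infty}$ is cut out by $\Phi_p([\epsilon^{1/p}])$, where $\Phi_p$ is the cyclotomic polynomial and $\epsilon=(1,\zeta_p,\dots)$.

\begin{lem}\label{lem:chart}
There is a sequential colimit $B=\varinjlim B_j$ of affinoid algebras which are compatibly \'etale over $\A^{n+1}$, with coordinates $\xi,x_1,\dots,x_n$, such that $U=\GSpec B$ has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $U\to\A^{n+1}$ is $\dagger$-formally \'etale.
\item There is a map $Y_{Z_\infty,\delta}\to U$ with $\xi\mapsto\Phi_p([\epsilon^{1/p}])$ and $x_i\mapsto[x_i^\flat]$ which is an isomorphism on diamonds.
\item $B/\xi=R_\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose first that $Z=\T^n$. Then $\A_{\inf}(Z_\infty)$ is the $(p,z-1)$-adic completion of $\Z_p[z^{1/p^\infty},x_i^{\pm1/p^\infty}]$, where $z=[\epsilon^{1/p}]$ and $x_i=[x_i^\flat]$. So $\cO(Y_{Z_\infty,\delta})$ is the completed colimit of the rings of functions on
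\[
\{(z^{1/p^m},x_1^{1/p^m},\dots,x_n^{1/p^m})\;:\;|\Phi_p(z)|\leq\delta,\ |x_i|=1\}\;.
\]
These affinoids are \'etale over $\A^{n+1}$, since $\Phi_p'$ has no zero where $|\Phi_p|<|p|$.

In general, $Y_{Z_\infty,\delta}$ arises from this case by rational localisations and finite \'etale maps, because $S\mapsto Y_S$ preserves both. Such maps to a completed colimit come from a finite level; for these facts see \cite[\S\S2.6, 5.3, 5.5]{KL15}. The same approximation applies to the rings of overconvergent functions. We obtain a tower of overconvergent affinoids, and we let $B$ be the colimit of their rings. This gives (ii), and (i) follows from (G3). Finally, $\GSpec B/\xi$ and $\GSpec R_\infty$ are $\dagger$-formally \'etale over $\A^n$ and have the same diamond $Z_\infty$, so they agree.
\end{proof}

By (G3), the map $U^\dR=H_{Z_\infty}\to H_Z$ is a cover. Its \v Cech nerve has terms $(U\times\Gamma^k)^\dR$, where $U\times\Gamma^k$ is the spectrum of the ring of locally constant maps $\Gamma^k\to B$. We call $U$ the \emph{chart} of $Z$, and we abbreviate $N_{U^\dR}$ and $P_{U^\dR}$ to $N_U$ and $P_U$. The partial derivatives with respect to $\xi,x_1,\dots,x_n$ put $B$ in the setting of \S\ref{subsect:poles}.

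\begin{prop}\label{prop:local}
Vector bundles on $N_U$, $P_U$ and $U^\dR$ are, respectively, $t$-connections, $\xi$-connections and holomorphic connections over $B$. Under these equivalences,
\[
j_\HT^*M=M[1/u]_0\;,\qquad j_\dR^*M=M[1/t]_0\;,\qquad\pi^*E_0=E_0\otimes_B\mathcal R\;.
\]
The same holds for each $U\times\Gamma^k$.
\end{prop}

\begin{proof}
We treat $U$; the argument for $U\times\Gamma^k$ is identical. Let $\wt B=B\langle t,u\rangle_{\leq1}/(ut-\xi)$ and $V=(\mathbb G_a^\dagger)^{n+1}$. We first show that
\begin{equation}\label{eq:presentation}
N_U=\GSpec\wt B\,/\,(V\rtimes\T)\;,\qquad v\cdot(t,u,x_i)=(t,\,u+v_0,\,x_i+tv_i)\;.
\end{equation}
Let $A$ be a test ring and $y\in U(\ol A)$. By Lemma \ref{lem:chart}(ii), at the corresponding point of $H$ the divisor $\wt\mu$ is the element $\xi(y)$, and the map $\GSpec\ol A/\wt\mu\to Z$ has coordinates $x_i(y)$. Pass to the $\T$-torsor of trivialisations of $L$. Then Definition \ref{defi:nyg}(ii) is a pair $t\in A$, $\ol u\in\ol A$ of norm at most $1$ with $t\ol u=\xi(y)$. As $Z$ is $\dagger$-formally \'etale over both $X$ and $\A^n$, Definition \ref{defi:nyg}(iii) is a lift of each $x_i(y)$ from $\ol A/t$ to $A/t$.

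On the other hand, by Lemma \ref{lem:chart}(i), a point of $\GSpec\wt B$ above $(y,t,\ol u)$ is a lift of $\ol u$ and of the $x_i(y)$ from $\ol A$ to $A$. These lifts form a torsor under $\Nil^\dagger(A)^{n+1}$. Dividing by $v_0$ forgets the lift of $\ol u$. Dividing by $v_i$ leaves a lift of $x_i(y)$ to $A/t$, since the fibre of $A/t\to\ol A/t$ is $\Nil^\dagger(A)/t$. This proves \eqref{eq:presentation}, with $\T$ acting on $V$ with weight $-1$.

The derivations of $\wt B$ given by the action of $V$ extend $t\partial_0,\dots,t\partial_n$. We claim that a $V$-equivariant structure on a finite projective $\wt B$-module $F$ is the same as a family of commuting operators $D_i$ satisfying the Leibniz rule for them. This is Cauchy's theorem. Indeed, $\wt B$ is a colimit of affinoid algebras $\wt B_j$ which are \'etale in the coordinates $t,u,x_1,\dots,x_n$, and so are stable under the derivations. These algebras are noetherian, so $F\otimes\cO(V)$ embeds into $F[\![v]\!]$. A coaction is therefore equal to $\exp(\sum_i v_iD_i)$, where the $D_i$ are its linear terms. Conversely, $F$ and any given $D_i$ descend to a Banach module over some $\wt B_j$, on which the $D_i$ are bounded. Then $\exp(\sum_iv_iD_i)$ converges for small $|v|$ and defines a coaction.

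Compatibility with a $\T$-equivariant structure means that the $D_i$ have weight $1$. So Lemma \ref{lem:rees} identifies $\Vect(N_U)$ with the category of $t$-connections.

The claim about $V$ holds equally on the loci $\{|u|=1\}$ and $\{|t|=1\}$ in $\GSpec\wt B$. Each is isomorphic to $U\times\T$, so a $\T$-equivariant bundle on it is determined by its weight $0$ part, a finite projective $B$-module. This module carries the operators $uD_i=\xi\nabla_i$ in the first case and $t^{-1}D_i=\nabla_i$ in the second. This gives the other two equivalences and the two restriction functors. Finally, $\pi\colon N_U\to U^\dR=U/V$ is induced by $B\to\wt B$ and $v\mapsto tv$, which gives the formula for $\pi^*$.
\end{proof}

\subsection{The image of $j_\HT^*$}

\begin{prop}\label{prop:global}
For $k\geq1$, the functor $j_\HT^*\colon\Vect(X^\N_{(0,p^{k+1})})\to\Vect(X^\prism_{(0,p^k)})$ is fully faithful. Given a cover of $X$ by interiors of toric domains, a bundle lies in the essential image if and only if, for each of their charts $U$, its pullback to $P_U$ has a removable pole.
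\end{prop}

\begin{proof}
Source and target of $h_T$ take colimits in $T$ to limits. So if $h$ is fully faithful on every term of the \v Cech nerve of a cover of $T$, then $h_T$ is fully faithful and its essential image can be tested on the cover. We apply this repeatedly.

By Propositions \ref{prop:local} and \ref{prop:algebra}, the functor $h$ is fully faithful on each $(U\times\Gamma^k)^\dR$, with image the removable connections. This settles $H_Z$ for toric $Z$. A finite intersection of toric domains is a finite union of rational subdomains of one of them, and all intersections of these subdomains are toric. This settles finite intersections of the $H_Z$, and hence $H$. Finally, $X^\prism_{(0,p^{k+1})}$ is covered by $H$ and the locus where $\wt\mu$ is invertible. On that locus and on its intersection with $H$, the functor $h$ is an equivalence by Lemma \ref{lem:away}.
\end{proof}

We call the bundles in this essential image \emph{removable}. The condition depends only on the restriction to $P_H\subseteq X^\prism_{(0,p)}$, and it is local on $X$.

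\section{The de Rham condition via removable poles}\label{sect:dr}

We now match the condition just found with the de Rham condition.

\begin{prop}\label{prop:dr}
Let $\cE\in\Vect(X^{\Div^1})$. Its pullback to $X^\prism_{(0,p)}$ is removable if and only if $\alpha^*\cE$ is de Rham.
\end{prop}

The proof uses the usual description of Scholze's functor in coordinates. Let $W$ be a flat bundle on a toric domain $Z$, viewed as a crystal. Evaluating it on the thickenings $\B_\dR^+/\Fil^k\to\wh\cO$ gives a $\B_\dR^+$-local system $\M_0$ with $\M_0/\xi=W\otimes\wh\cO$. If $\sigma\colon R\to\B_\dR^+(Z_\infty)$ is the lift of $R\to\cO(Z_\infty)$ with $\sigma(x_i)=[x_i^\flat]$, then $\M_0(Z_\infty)=W\otimes_{R,\sigma}\B_\dR^+(Z_\infty)$.

\begin{lem}\label{lem:taylor}
There is a canonical isomorphism $\M_0\cong(W\otimes\cO\B_\dR^+)^{\nabla=0}$. For any Griffiths transversal filtration of $W$ by subbundles, it identifies
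\[
\Fil^0(W\otimes\cO\B_\dR)^{\nabla=0}(Z_\infty)=\sum_k\xi^{-k}\Fil^kW\otimes_{R,\sigma}\B_\dR^+(Z_\infty)\;.
\]
\end{lem}

\begin{proof}
The rings $\cO\B_\dR^+/\Fil^k$ are nilpotent thickenings of $\wh\cO$ which receive maps from both $\cO_Z$ and $\B_\dR^+$. The crystal property therefore gives a canonical isomorphism $\M_0\otimes\cO\B_\dR^+\cong W\otimes\cO\B_\dR^+$. Over $Z_\infty$ we have $\cO\B_\dR^+=\B_\dR^+[\![y_1,\dots,y_n]\!]$ with $y_i=x_i-[x_i^\flat]$, filtered by the powers of $(\xi,y_1,\dots,y_n)$; see \cite[Prop.\ 6.10]{Sch13} and \cite{Sch16}. The isomorphism sends $w\otimes1$ to the Taylor series
\[
\tau(w)=\sum_{a\in\mathbb N^n}\nabla^a(w)\otimes\frac{(-y)^a}{a!}\;.
\]
This is horizontal, and the horizontal sections of $\cO\B_\dR^+$ are $\B_\dR^+$. So $\tau$ identifies $\M_0$ with the horizontal sections, before and after inverting $\xi$. Its inverse is the substitution $y=0$, which respects the tensor product filtrations. So does $\tau$, by Griffiths transversality. Now take $\Fil^0$.
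\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dr}]
Let $\M$ be the $\B_\dR^+$-local system of $\alpha^*\cE$.

\emph{De Rham implies removable.} Suppose that $\M=\Fil^0(W\otimes\cO\B_\dR)^{\nabla=0}$. Passing to partially proper open subspaces of $X$, we may assume that $W$ is free of rank $r$ and that its filtration is finite. Then $\M_0=(W\otimes\cO\B_\dR^+)^{\nabla=0}$ satisfies $\xi^m\M_0\subseteq\M\subseteq\xi^{-m}\M_0$ for some $m$, and $\M_0/\xi\cong\wh\cO^{\,r}$.

Beauville--Laszlo gluing \cite[Lem.\ 5.2.9]{SW20} modifies $\alpha^*\cE$ to a vector bundle with completion $\M_0$. By Theorem \ref{thm:ALBRCS}, this bundle is $\alpha^*\cE_0$ for some $\cE_0\in\Vect(X^{\Div^1})$. The same theorem provides maps $\cI^m\cE\to\cE_0$ and $\cI^m\cE_0\to\cE$ whose composites are the canonical maps, as well as an isomorphism of perfect complexes $\cE_0/\cI\cE_0\cong(\cO/\cI)^r$.

Pull back to $P_U$ for a chart $U$, where $\cI$ is generated by $\xi$. We get $\xi$-connections $E$ and $E_0$ with $E[1/\xi]=E_0[1/\xi]$, and an isomorphism $E_0/\xi\cong(B/\xi)^r$ which respects the operators $\xi\nabla_i$. These operators vanish on $B/\xi$. Hence $\xi\nabla_i(E_0)\subseteq\xi E_0$, so $E_0$ is holomorphic.

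\emph{Removable implies de Rham.} Suppose that $\cE|_{P_H}=j_\HT^*\cF$ with $\cF\in\Vect(N_H)$, and put $\cE_0=j_\dR^*\cF\in\Vect(H)$. We may work over a toric domain $Z$ with chart $U$. Let $M$, $E$ and $E_0$ be the modules attached to $\cF$, $\cE$ and $\cE_0$ by Proposition \ref{prop:local}. The divisor $Z^\diamond\subseteq Y_Z^\diamond$ gives a map $Z^\dR\to H$, along which $\cE_0$ restricts to a flat bundle $W$ on $Z$. We have $E_0/\xi=W\otimes_RR_\infty$.

We first embed $\M$ into $\M_0[1/\xi]$, with $\M_0$ attached to $W$ as above. Since $M[1/t]=E_0[t^{\pm1}]$, for large $m$ there is a map $\cF\langle-m\rangle\to\pi^*\cE_0$ on $N_U$ which is the identity on $\{|t|=1\}$. Such a map is unique, also over each $U\times\Gamma^k$, because $t$ is a nonzerodivisor. So it descends from $U^\dR$ to $H_Z$. Restricting it to $\{|u|=1\}$ gives a map $\cI^m\cE\to\varphi^*\cE_0$, which on the chart is the inclusion $\xi^mE\subseteq E_0$. For affinoid perfectoid $S\in Z_\proet$, the map $\GSpec\B_\dR^+(S)/\Fil^k\to P_H\to H$ factors through $Z^\dR$, since $H$ is a de Rham stack. Thus $\varphi^*\cE_0$ has completion $\M_0$, and we obtain a map of sheaves $\M\to\M_0[1/\xi]$ on $Z_\proet$.

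Next we evaluate this map on $Z_\infty$. By (P3) and the proof of \eqref{eq:presentation}, the map $Y_{Z_\infty,\delta}\to P_U$ is the map to $U$ from Lemma \ref{lem:chart}(ii), followed by the point $(t,u)=(\xi,1)$. So $\M(Z_\infty)\to\M_0(Z_\infty)[1/\xi]$ is the base change of $E\subseteq E_0[1/\xi]$ along $\wh B=R_\infty[\![\xi]\!]\to\B_\dR^+(Z_\infty)$. This ring map restricts to $\sigma$ on $R$, because $\partial_0x_i=0$. Lemma \ref{lem:graded} now gives a transversal filtration $\Fil^\bullet$ of $W\otimes_RR_\infty$ by direct summands with
\begin{equation}\label{eq:lattice}
\M(Z_\infty)=\sum_k\xi^{-k}\Fil^k\otimes_{R_\infty}\B_\dR^+(Z_\infty)\;\subseteq\;\M_0(Z_\infty)[1/\xi]\;.
\end{equation}

By \eqref{eq:lattice}, the submodule $\Fil^k\otimes_{R_\infty}\cO(Z_\infty)$ is the image of $(\M_0\cap\xi^k\M)(Z_\infty)$ in $W\otimes_R\cO(Z_\infty)$. It is therefore stable under $\Gamma$. Its intersection with $W\otimes_RR_\infty$ is the direct summand $\Fil^k$, which is thus stable as well. By Galois descent, $\Fil^\bullet$ comes from a Griffiths transversal filtration of $W$ by subbundles. Comparing \eqref{eq:lattice} with Lemma \ref{lem:taylor}, we see that the lattices $\M$ and $\Fil^0(W\otimes\cO\B_\dR)^{\nabla=0}$ in $\M_0[1/\xi]$ agree on the cover $Z_\infty$. Hence they are equal.
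\end{proof}

\section{Vector bundles on the syntomification}\label{sect:syn}

It remains to carry out the gluing. For $k\geq0$, write $\mathsf N_k=\Vect(X^\N_{(0,p^k)})$ and $\mathsf P_k=\Vect(X^\prism_{(0,p^k)})$. For $k\geq1$, let $\mathsf C_k$ be the category of $\cF\in\mathsf N_k$ together with an isomorphism between $j_\HT^*\cF$ and the restriction of $j_\dR^*\cF$ in $\mathsf P_{k-1}$. By the definition of $X^\Syn$,
\[
\Vect(X^\Syn)=\varprojlim_k\mathsf C_k\;.
\]
By Lemma \ref{lem:away}, every object of $\mathsf N_1$ is uniquely of the form $\pi^*\cE$. Since $\pi j_\HT=\varphi$ and $\pi j_\dR=\mathrm{id}$, (P2) gives $\mathsf C_1=\Vect(X^{\Div^1})$.

\begin{thm}\label{thm:main}
The functor
\[
\Vect(X^\Syn)\longrightarrow\mathsf C_1=\Vect(X^{\Div^1})\xrightarrow{\ \alpha^*\ }\Vect(\FF_{X^\diamond})
\]
is fully faithful with essential image $\Vect^\dR(\FF_{X^\diamond})$. Moreover, $\Loc^\dR(X_\proet,\Q_p)$ embeds fully faithfully into $\Vect(X^\Syn)$.
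\end{thm}

\begin{proof}
For $k\geq1$, consider the functor
\[
r_k=(\mathrm{res},j_\HT^*)\colon\mathsf N_{k+1}\longrightarrow\mathsf N_k\times_{\mathsf P_{k-1}}\mathsf P_k\;,
\]
where $\mathsf N_k$ maps to $\mathsf P_{k-1}$ by $j_\HT^*$. An object $\cF\in\mathsf C_k$ defines an object $(\cF,j_\dR^*\cF)$ of the target, and extending $\cF$ to $\mathsf C_{k+1}$ means lifting this object along $r_k$. In other words, $\mathsf C_{k+1}\to\mathsf C_k$ is a base change of $r_k$.

For $k\geq2$, Proposition \ref{prop:global} identifies both the source and the target of $r_k$ with the full subcategory of removable bundles in $\mathsf P_k$. So $r_k$ is an equivalence, and $\Vect(X^\Syn)=\mathsf C_2$. For $k=1$, the functor $\mathsf N_1\to\mathsf P_0$ is an equivalence by Lemma \ref{lem:away}, so $r_1$ is the inclusion of the removable bundles into $\mathsf P_1$. Hence $\Vect(X^\Syn)$ is the full subcategory of those bundles on $X^{\Div^1}$ whose pullback to $X^\prism_{(0,p)}$ is removable. The first assertion now follows from Proposition \ref{prop:dr} and Theorem \ref{thm:ALBRCS}.

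For the second, the functor $\mathbb L\mapsto\mathbb L\otimes_{\Q_p}\cO_\FF$ from pro\'etale $\Q_p$-local systems to $\Vect(\FF_{X^\diamond})$ is fully faithful, because $H^0(\FF_S,\cO)=\underline{\Q_p}(S)$ by \cite[Prop.\ II.2.5]{FS24}. The completion of $\mathbb L\otimes\cO_\FF$ is $\mathbb L\otimes\B_\dR^+$, so this bundle is de Rham exactly when $\mathbb L$ is de Rham in the sense of \cite[Def.\ 8.3]{Sch13}.
\end{proof}

\begin{thebibliography}{ALBRCS26}

\bibitem[ABLB$^+$25]{dRFF}
Johannes Ansch\"utz, Guido Bosco, Arthur-C\'esar Le Bras, Juan Esteban Rodr\'iguez Camargo, and Peter Scholze.
Analytic de Rham stacks of Fargues--Fontaine curves, 2025. arXiv:2510.15196.

\bibitem[ALBRCS26]{ALBRCS}
Johannes Ansch\"utz, Arthur-C\'esar Le Bras, Juan Esteban Rodr\'iguez Camargo, and Peter Scholze.
Rational analytic prismatization, 2026. arXiv:2610.27918.

\bibitem[Ber02]{Ber02}
Laurent Berger.
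Repr\'esentations $p$-adiques et \'equations diff\'erentielles.
\emph{Invent. Math.}, 148:219--284, 2002.

\bibitem[Bha22]{Bha22}
Bhargav Bhatt.
Prismatic $F$-gauges. Lecture notes, 2022.

\bibitem[DMY26]{DMY26}
Hansheng Diao, Yong Suk Moon, and Zijian Yao.
Relative $(\varphi,\Gamma)$-modules and $p$-adic differential equations, 2026. arXiv:2609.08179.

\bibitem[Dri24]{Dri24}
Vladimir Drinfeld.
Prismatization.
\emph{Selecta Math. (N.S.)}, 30, 2024.

\bibitem[Du26]{Du26}
Heng Du.
$p$-adic Hodge theory of de Rham local systems, II: semistable reduction theorem and monodromy, 2026. arXiv:2612.02411.

\bibitem[FF18]{FF18}
Laurent Fargues and Jean-Marc Fontaine.
Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique.
\emph{Ast\'erisque}, 406, 2018.

\bibitem[Fon04]{Fon04}
Jean-Marc Fontaine.
Arithm\'etique des repr\'esentations galoisiennes $p$-adiques.
\emph{Ast\'erisque}, 295:1--115, 2004.

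\bibitem[FS24]{FS24}
Laurent Fargues and Peter Scholze.
Geometrization of the local Langlands correspondence, 2024. arXiv:2102.13459.

\bibitem[GL23]{GL23}
Haoyang Guo and Shizhang Li.
Frobenius height of prismatic cohomology with coefficients, 2023. arXiv:2309.06663.

\bibitem[Hau26]{Hau26}
Maximilian Hauck.
Rational analytic syntomic cohomology, 2026. arXiv:2604.15193.

\bibitem[Ked22]{Ked22}
Kiran S. Kedlaya.
Monodromy representations of $p$-adic differential equations in families, 2022. arXiv:2209.00593.

\bibitem[KL15]{KL15}
Kiran S. Kedlaya and Ruochuan Liu.
Relative $p$-adic Hodge theory: foundations.
\emph{Ast\'erisque}, 371, 2015.

\bibitem[Por22]{Por22}
Gal Porat.
Locally analytic vector bundles on the Fargues--Fontaine curve, 2022. arXiv:2204.11354.

\bibitem[Sch13]{Sch13}
Peter Scholze.
$p$-adic Hodge theory for rigid-analytic varieties.
\emph{Forum Math. Pi}, 1:e1, 2013.

\bibitem[Sch16]{Sch16}
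Peter Scholze.
$p$-adic Hodge theory for rigid-analytic varieties: corrigendum.
\emph{Forum Math. Pi}, 4:e6, 2016.

\bibitem[SW20]{SW20}
Peter Scholze and Jared Weinstein.
\emph{Berkeley lectures on $p$-adic geometry}, volume 207 of \emph{Annals of Mathematics Studies}.
Princeton University Press, 2020.

\end{thebibliography}
\end{document}
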